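\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\mim}{\mathrm{mim}}
\newcommand{\simv}{\mathrm{sim}}
\newcommand{\cb}{\textrm{cut-bool}}
\newcommand{\dist}{\mathrm{dist}}

\title{On finding decompositions of logarithmic boolean-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belmonte and Vatshelle showed how to find decompositions of boolean-width $O(\log n)$ in polynomial time for several graph classes. They pointed out that an approximation algorithm would do this for all graphs of logarithmic boolean-width at once. We show that there is no such algorithm unless P${}={}$NP.

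The obstacle appears already on split leaf powers, which have mim-width at most $1$ and boolean-width at most $\log n$. Unless P${}={}$NP, no polynomial algorithm finds for these graphs a decomposition of polylogarithmic mim-width or boolean-width. Under the Exponential Time Hypothesis even width $n^{C/\log\log n}$ is out of reach, for every constant $C$. The same bounds hold for the sim-width of decompositions of graphs with linear mim-width at most $2$ and linear sim-width at most $1$.

It follows that mim-width, sim-width and their linear variants have no $f(\mathrm{OPT})$-approximation in XP time, for any function $f$, which answers a question of Bergougnoux, Bonnet and Duron. It also follows that recognizing graphs of mim-width $1$ is NP-complete.
\end{abstract}

\section{Introduction}

Many NP-complete graph problems become easy when the input graph comes with a good decomposition. A polynomial algorithm for a graph class can then be designed in two steps:
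\begin{enumerate}
\item Compute a decomposition of small width.
\item Solve the problem by dynamic programming along this decomposition.
\end{enumerate}
For tree-width and rank-width the first step can be done once and for all, by an algorithm that knows nothing about the class. This paper is about the first step for boolean-width, a parameter introduced by Bui-Xuan, Telle and Vatshelle \cite{BTV11}.

Belmonte and Vatshelle \cite{BV10,BV13} proved that permutation graphs, convex graphs, circular arc graphs, circular $k$-trapezoid graphs and several other classes have boolean-width $O(\log n)$. In their decompositions every neighbourhood across a cut has a representative of constant size. In later terminology \cite{Vat12}, the decompositions have bounded mim-width. Together with the dynamic programming of \cite{BTV13}, this solves all vertex partitioning problems of Telle and Proskurowski \cite{TP97} in polynomial time. The list of classes has since grown to include, for instance, $H$-graphs \cite{FGR20} and leaf powers \cite{JKST19}.

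Each class has its own construction, and several constructions need a model of the graph as part of the input. The strongest form of the theorem of \cite{BV10} would have neither a list of classes nor a model. It would give one polynomial algorithm that finds a decomposition of boolean-width $O(\log n)$ whenever there is one. Such an algorithm is suggested in the introduction of \cite{BV10}. For mim-width, the corresponding question is whether for fixed $k$ a decomposition of width $f(k)$ can be found in polynomial time on graphs of mim-width $k$. It has been raised many times since \cite{Vat12}, and is left open in \cite{BBD25}.

We show that both statements are false unless P${}={}$NP, and that they fail at the smallest possible width. Our hard inputs are split leaf powers, so they have mim-width at most $1$ and boolean-width at most $\log n$. We prove in Theorem \ref{thm:main} that no polynomial algorithm finds for them a decomposition of mim-width, let alone boolean-width, at most
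\begin{enumerate}
\item[(a)] $(\log n)^C$ for any constant $C$, unless P${}={}$NP;
\item[(b)] $2^{(\log n)^{1-\varepsilon}}$ for any $\varepsilon>0$, unless NP has quasi-polynomial algorithms;
\item[(c)] $n^{C/\log\log n}$ for any constant $C$, unless the Exponential Time Hypothesis (ETH) fails.
\end{enumerate}
In particular, for leaf powers the model cannot be dropped from the input. A second family of graphs gives the same bounds for linear mim-width and for the sim-width of Kang, Kwon, Str{\o}mme and Telle \cite{KKST17}. We do not obtain a bound of the form $n^{\varepsilon}$, and we do not settle the case of linear mim-width $1$.

Earlier hardness results are of two kinds. In the first kind the width is unbounded, and constant approximation factors are excluded. Such results are due to S{\ae}ther and Vatshelle \cite{SV16} and to Yamazaki \cite{Yam18} under stronger assumptions. Very recently Bonnet \cite{Bon26} obtained them under P${}\neq{}$NP for mim-width, sim-width, boolean-width and many other parameters. In the second kind the width is constant and the gap is small. Bergougnoux, Bonnet and Duron \cite{BBD25} showed that it is NP-hard to tell linear mim-width at most $1211$ from sim-width at least $1216$. Dupr\'e la Tour, Lafond and Ndiaye showed that it is NP-hard to recognize graphs of sim-width $1$ or of mim-width at most $2$ \cite{DLN26a}, and to recognize leaf powers \cite{DLN26b}. They left mim-width $1$ open. None of these results excludes finding, say, a decomposition of mim-width $2k$ for each fixed $k\geq 2$, which would be enough for the polynomial algorithms above.

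Our reduction borrows several ideas. The path gadget and the recursive substitution of Section \ref{sec:amplify} come from the work of Kasperski and Zieli\'nski \cite{KZ09} on min-max cuts. They list all cost scenarios explicitly, and there are doubly exponentially many. We keep the scenarios as a nested expression, which a graph can encode at no extra cost. Joining gadgets completely, so that their induced matchings do not add up, is an idea from \cite{BBD25}. Our second graph generalizes the quartet graph of \cite{DLN26a}. To reach mim-width $1$ we replace the complete join by the composition of split graphs studied by Tyshkevich \cite{Tys00}. The remaining ingredient is the anchor construction of Section \ref{sec:anchors}, which turns the hardness of a single cut into the hardness of a whole decomposition.

\section{Framework}

Graphs are simple and undirected, and logarithms are in base $2$. We write $n=|V(G)|$ and $\overline{A}=V(G)\setminus A$. A graph is \emph{split} if its vertices can be partitioned into a clique and an independent set.

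\begin{defi}
A \emph{decomposition} of $G$ is a tree whose leaves are the vertices of $G$ and whose other nodes have degree three. Deleting an edge of the tree partitions the leaves into a cut $(A,\overline{A})$. Given a symmetric function $f$ on vertex sets, the \emph{$f$-width} of the decomposition is the largest value $f(A)$ over these cuts. The $f$-width of $G$ is the smallest $f$-width of a decomposition. The \emph{linear} $f$-width is obtained by allowing only caterpillars.
\end{defi}

An ordering of $V(G)$ defines a caterpillar in which one side of each cut is a prefix of the ordering or a single vertex.

\begin{defi}
Let $A\subseteq V(G)$.
\begin{itemize}
\item $\cb(A)$ is the logarithm of the number of distinct sets $N(X)\cap\overline{A}$ with $X\subseteq A$.
\item $\mim(A)$ is the largest $k$ for which there are $a_1,\dots,a_k\in A$ and $b_1,\dots,b_k\in\overline{A}$ such that $a_i$ is adjacent to $b_j$ exactly when $i=j$.
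\item $\simv(A)$ is defined like $\mim(A)$, with the further condition that the $a_i$ are pairwise non-adjacent and the $b_i$ are pairwise non-adjacent.
\end{itemize}
The three widths are called \emph{boolean-width}, \emph{mim-width} and \emph{sim-width}.
\end{defi}

\begin{lem}[\cite{BV13,KKST17}]\label{lem:compare}
Every cut satisfies $\simv(A)\leq\mim(A)\leq\cb(A)\leq\mim(A)\log n$.
\end{lem}

\begin{proof}
The first inequality is immediate. The subsets of $\{a_1,\dots,a_k\}$ have $2^k$ distinct neighbourhoods in $\overline{A}$, which gives the second. If $X\subseteq A$ is minimal with a given neighbourhood in $\overline{A}$, then each of its vertices has a private neighbour there, so $|X|\leq\mim(A)$. There are at most $(|A|+1)^{\mim(A)}\leq n^{\mim(A)}$ such sets.
\end{proof}

\begin{lem}\label{lem:balanced}
If $L\geq2$ vertices are marked, then every decomposition has a cut with at least $L/3$ marked vertices on each side.
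\end{lem}

\begin{proof}
Otherwise direct each edge of the tree towards the side with more than $2L/3$ marked vertices, and take a node with no outgoing edge. It is not a leaf, since $1<2L/3$. Hence it has three branches, each with fewer than $L/3$ marked vertices, a contradiction.
\end{proof}

\begin{defi}
A graph $G$ is a \emph{leaf power} if there are a tree with leaf set $V(G)$ and an integer $k$ such that two vertices are adjacent exactly when their distance in the tree is at most $k$.
\end{defi}

Jaffke, Kwon, Str{\o}mme and Telle \cite{JKST19} proved that leaf powers have mim-width at most $1$. By Lemma \ref{lem:compare} they have boolean-width at most $\log n$. We will recognize them through a variant of the ball model of \cite{BHMW10}, in which radii may be negative.

\begin{lem}\label{lem:radii}
Suppose that each vertex $x$ of $G$ is placed at a node of a tree and given an integer $r(x)$, so that distinct vertices $x,y$ are adjacent exactly when $\dist(x,y)\leq r(x)+r(y)$. Then $G$ is a leaf power.
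\end{lem}

\begin{proof}
Let $M$ exceed all $r(x)$. At the node of $x$ attach a new path of length $M-r(x)$, and call its end $x$. Two such ends are at distance at most $2M$ exactly when the vertices are adjacent. Now repeatedly delete all other leaves.
\end{proof}

The reduction passes through the following objects.

\begin{defi}
An \emph{expression} over a set $X$ is a rooted tree with ordered children. Each inner node is a \emph{max} or a \emph{sum} and has at least one child. Each leaf is an \emph{atom}, consisting of a \emph{left port} and a \emph{right port}. Each port $w$ has a \emph{label} $\lambda(w)\in X$. We write $(x,y)$ for an atom whose left and right labels are $x$ and $y$. Two distinct atoms, and also their ports, are said to \emph{meet} at the least common ancestor of the atoms.
\end{defi}

We identify a node with the expression rooted at it.

\begin{defi}
A \emph{colouring} $f:X\to\{0,1\}$ gives each port $w$ the colour $f(\lambda(w))$. An atom is \emph{cut} if its two ports have different colours. Cut atoms have \emph{value} $1$ and other atoms have value $0$. The value of a max or a sum is the maximum or the sum of the values of its children. The colouring is \emph{tame} if every sum has at most one child containing ports of both colours.
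\end{defi}

\begin{lem}\label{lem:witness}
An expression of value $K$ contains $K$ cut atoms, any two of which meet at a sum.
\end{lem}

\begin{proof}
Use induction. At a max take the atoms found in a child of largest value. At a sum take the atoms found in all the children.
\end{proof}

\section{A Reduction from Satisfiability}

Let $\varphi$ be a 3-CNF formula of size $m$, where $m$ is larger than a suitable constant. We build two graphs $G$ and $H$ from $\varphi$ in four steps.

\subsection{Selections}

\begin{defi}
A \emph{selection instance} consists of disjoint non-empty sets of \emph{items}, called \emph{groups}, and a non-empty family of \emph{tests}. A test is a non-empty list of items, in which repetitions are allowed. A \emph{selection} picks one item from each group. Its \emph{load} is the largest number of selected entries in one test.
\end{defi}

\begin{lem}\label{lem:selection}
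There is a constant $\gamma>0$ such that the following holds both for $g=2$ and for $g=\lfloor(\log m)^{\gamma}\rfloor$. From $\varphi$ one can build in polynomial time a selection instance such that
\begin{enumerate}
\item if $\varphi$ is satisfiable, then some selection has load at most $1$;
\item if $\varphi$ is unsatisfiable, then every selection has load at least $g$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof for $g=2$]
The items are the occurrences of literals, grouped by clause. Every item forms a test of length one, and every pair of complementary occurrences forms a test of length two. A selection has load at most $1$ exactly when its literals can all be made true together.
\end{proof}

The larger value of $g$ comes from the PCP theorem of Moshkovitz and Raz \cite{MR10}, and its proof is in the appendix. It is needed only for the bounds (a) and (c).

\subsection{Amplification}\label{sec:amplify}

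\begin{lem}\label{lem:amplify}
Let $g$ be as in Lemma \ref{lem:selection} and let $d\geq1$. In time $m^{O(d)}$ one can build an expression $F$ over a set $X$ with two distinguished elements $s,t$ such that
\begin{enumerate}
\item if $\varphi$ is satisfiable, then $F$ has a tame colouring $f$ with $f(s)=0$ and $f(t)=1$;
\item if $\varphi$ is unsatisfiable, then $F$ has value at least $g^d$ under every colouring $f$ with $f(s)\neq f(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
We define expressions $F_0,F_1,\dots$ and take $F=F_d$. Let $F_0$ be the atom $(s,t)$. It has both properties with $d=0$.

To define $F_{k+1}$, number the items of each group $C$ from $1$ to $|C|$. Introduce labels $x_{C,0},\dots,x_{C,|C|}$, where $x_{C,0}=s$, $x_{C,|C|}=t$ and the others are new. For the $i$-th item $I$ of $C$, let $F_k[I]$ denote a copy of $F_k$ in which $s$ and $t$ are replaced by $x_{C,i-1}$ and $x_{C,i}$. We call these two labels the \emph{ends} of $I$. All other labels are renamed to new ones, separately in each copy. Set
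\[
F_{k+1}=\max_{\text{tests }T}\ \sum_{\text{entries }I\text{ of }T}F_k[I].
\]
Each step multiplies the size by $m^{O(1)}$.

Suppose that $\varphi$ is satisfiable, and fix a selection of load at most $1$. If it picks the $j$-th item of $C$, give $x_{C,i}$ colour $0$ for $i<j$ and colour $1$ for $i\geq j$. The ends of a selected item then have colours $0$ and $1$, in this order, and we extend this to each of its copies by a tame colouring of $F_k$. The two ends of any other item have the same colour, and we give this colour to all labels in its copies. Each test has at most one selected entry, so the resulting colouring is tame.

Suppose that $\varphi$ is unsatisfiable and $f(s)\neq f(t)$. Each group has an item whose ends have different colours. Select one such item in each group. Some test has at least $g$ selected entries. By induction the copy belonging to each of them has value at least $g^k$. Hence $F_{k+1}$ has value at least $g^{k+1}$.
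\end{proof}

\subsection{Anchors}\label{sec:anchors}

Lemma \ref{lem:amplify} concerns one cut, which must separate $s$ from $t$ and must keep ports with equal labels together. We need to force such a cut in every decomposition, while leaving enough freedom to decompose both sides when $\varphi$ is satisfiable. For this we use many copies of $F$, and require equal labels to stay together only in most of them.

Let $K=g^d$, let $N$ be the number of ports of $F$, and let $L=5NK$. We define a set $P$ of \emph{points}. It contains $L$ \emph{anchors} $z_1,\dots,z_L$. For each pair $e=\{i,j\}$ with $1\leq i<j\leq L$ it also contains
\begin{itemize}
\item a new point $[e,w]$ for each port $w$ of $F$;
\item a new point $[e,x]$ for each $x\in X\setminus\{s,t\}$.
\end{itemize}
We put $[e,s]=z_i$ and $[e,t]=z_j$. Next we define expressions over $P$, called \emph{layers}.
\begin{itemize}
\item For each pair $e$, the \emph{copy layer} of $e$ is $F$ with every port $w$ relabelled $[e,w]$.
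\item For each port $w$ of $F$ and each residue $c$ modulo $L$, there is a \emph{link layer}. It is the sum of the atoms $([e,w],[e,\lambda(w)])$ over all pairs $e=\{i,j\}$ with $i+j\equiv c\pmod L$.
\end{itemize}
The pairs occurring in one link layer are disjoint. Therefore \emph{the ports of any one layer have distinct labels}. Finally, let $\Phi$ be the max of all the layers.

\subsection{The two graphs}

\begin{defi}
In an expression, a left port $u$ \emph{covers} a right port $v$ if they belong to the same atom, or if they meet at a max and $u$ lies in a later child of this max than $v$.
\end{defi}

\begin{defi}[The graph $G$]
The vertices of $G$ are the ports of $\Phi$ and two vertices $p,p^*$ for each point $p\in P$. Put $\lambda(p)=\lambda(p^*)=p$. The left ports and the vertices $p^*$ form a clique $Q$. The right ports and the vertices $p$ form an independent set $J$. Vertices $u\in Q$ and $v\in J$ are adjacent if and only if $\lambda(u)=\lambda(v)$, or both are ports and $u$ covers $v$.
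\end{defi}

\begin{defi}[The graph $H$]
The vertices of $H$ are the ports of $\Phi$ and the points of $P$. Two ports are adjacent if and only if they belong to the same atom or meet at a max. Each point is adjacent to the ports that it labels, and to nothing else.
\end{defi}

There is a constant $a$ such that both graphs have at most $m^{ad}$ vertices and can be built in time $m^{ad}$.

\section{Upper Bounds on the Width}\label{sec:upper}

Throughout this section $\varphi$ is satisfiable, and $f$ is a tame colouring of $F$ with $f(s)=0$ and $f(t)=1$. The trees built here may be very large. This does no harm, since the reduction never computes them.

\subsection{Placing ports in a tree}

\begin{defi}
A \emph{placement} of an expression in a tree maps each port to a node. It is \emph{faithful} if the ports can be given integer \emph{radii} $\rho$ such that a left port $u$ covers a right port $v$ exactly when $\dist(u,v)\leq\rho(u)+\rho(v)$.
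\end{defi}

\begin{lem}\label{lem:shift}
A placement that is faithful on every child of a max is faithful on the max.
\end{lem}

\begin{proof}
Take radii for each child. Let $D$ exceed $2\max|\rho|$ plus the largest distance between two ports. In the $k$-th child, add $kD$ to the radii of the left ports and subtract $kD$ from the radii of the right ports. For a left port $u$ in child $k$ and a right port $v$ in child $l$, the sum $\rho(u)+\rho(v)$ changes by $(k-l)D$. It is thus unchanged if $k=l$, larger than $\dist(u,v)$ if $k>l$, and negative if $k<l$.
\end{proof}

We regard $\mathbb{Z}$ as a path. The \emph{span} of an expression placed in $\mathbb{Z}$ is the smallest interval containing its ports.

\begin{lem}\label{lem:line}
There is a faithful placement $\tau$ of $F$ in $\mathbb{Z}$ such that
\begin{enumerate}
\item ports of colour $0$ have $\tau\leq-1$, and ports of colour $1$ have $\tau\geq1$;
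\item the children of each sum have pairwise disjoint spans.
\end{enumerate}
\end{lem}

\begin{proof}
We build the placement from the leaves up. In an atom, put each port at $-1$ or $1$ according to its colour, with radius $1$. At a max, keep the placements of the children and apply Lemma \ref{lem:shift}.

At a sum, at most one child has ports of both colours, and we leave it in place. Translate each child of colour $0$ to the left and each child of colour $1$ to the right, until any two spans are at distance more than $2\max|\rho|$. Keep the radii. Signs and distances within a child are preserved. For ports $u,v$ in different children we have $\dist(u,v)>\rho(u)+\rho(v)$, as required, since they meet at a sum.
\end{proof}

We give each point a \emph{home} in $\{1,\dots,L\}$. The home of $z_i$ is $i$. For $e=\{i,j\}$ with $i<j$ and $x\in X$, the home of $[e,x]$ is $i$ if $f(x)=0$ and $j$ if $f(x)=1$. These rules agree for $x=s$ and $x=t$. The home of $[e,w]$ is that of $[e,\lambda(w)]$. Since the pairs in a link layer are disjoint, we have:
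\begin{quote}
$(\ast)$ In a link layer, the two labels of an atom have the same home, and different atoms have different homes.
\end{quote}

\subsection{Leaf powers}

\begin{thm}\label{thm:leaf}
If $\varphi$ is satisfiable, then $G$ is a split leaf power. In particular it has mim-width at most $1$ and boolean-width at most $\log n$.
\end{thm}

\begin{proof}
Take a tree $S$ consisting of $L$ long paths, called legs, that start at a common centre. Put each point on the leg given by its home. A point $[e,w]$, where $w$ is a port of $F$, is put at depth $|\tau(w)|$. All other points are put at depth $1$. Place each port of $\Phi$ at the node of its label.

This placement is faithful on the copy layer of $\{i,j\}$, because legs $i$ and $j$ form a path on which the layer is placed as in Lemma \ref{lem:line}. In a link layer, give a port at depth $b$ the radius $b-1$, and consider two ports at depths $b,b'\geq1$. By $(\ast)$, if they belong to the same atom then their distance is $|b-b'|\leq b+b'-2$. Otherwise their distance is $b+b'>b+b'-2$. So the placement is faithful on every layer. By Lemma \ref{lem:shift} it is faithful on $\Phi$, say with radii $\rho$.

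Let $R$ be an integer larger than the diameter of $S$ and than all $|\rho(w)|$. Define
\[
r(u)=\rho(u)+2R,\qquad r(v)=\rho(v)-2R,\qquad r(p^*)=R,\qquad r(p)=-3R
\]
for left ports $u$, right ports $v$ and points $p$. Then $R\leq r<3R$ on $Q$ and $-3R\leq r<-R$ on $J$. We claim that vertices $x,y$ with different labels are adjacent exactly when
\begin{equation}\label{eq:model}
\dist(\lambda(x),\lambda(y))\leq r(x)+r(y).
\end{equation}
If both lie in $Q$, the right-hand side is at least $2R$. If both lie in $J$, it is negative. If $x\in Q$ and $y\in J$ are both ports, it equals $\rho(x)+\rho(y)$. If $x\in Q$, $y\in J$ and one of them is not a port, it is negative. This proves the claim.

It remains to deal with equal labels. For each point $p$, attach a new path of length $3R$ at the node of $p$. Place each vertex $x$ with $\lambda(x)=p$ on this path at distance $h(x)$ from $S$, where
\[
h(x)=3R\quad\text{for }x\in Q,\qquad h(x)=-r(x)-1\quad\text{for }x\in J.
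\]
Give $x$ the radius $r(x)+h(x)$. For vertices with different labels, both sides of \eqref{eq:model} grow by $h(x)+h(y)$, so their adjacency is represented correctly. Vertices with the same label are at distance at most $3R$. The new radii are at least $4R$ on $Q$ and equal to $-1$ on $J$. Hence two vertices with the same label are within the sum of their radii exactly when at least one lies in $Q$, that is, exactly when they are adjacent. Lemma \ref{lem:radii} completes the proof.
\end{proof}

\subsection{Caterpillar decompositions}

\begin{thm}\label{thm:linear}
If $\varphi$ is satisfiable, then $H$ has a caterpillar decomposition of mim-width at most $2$ and sim-width at most $1$.
\end{thm}

\begin{proof}
Give the point $[e,w]$ the key $\tau(w)$ when $w$ is a port of $F$, and give all other points the key $0$. Sort the points by home, then by key, breaking remaining ties arbitrarily. Insert immediately after each point the ports that it labels. Denote this ordering of $V(H)$ by $<$.

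The ports of a copy layer appear in non-decreasing order of $\tau$. By Lemma \ref{lem:line} and $(\ast)$, no port in one child of a sum of $\Phi$ lies between two ports in another child of that sum. We deduce:
\begin{quote}
$(\ast\ast)$ If $u<v<w$ are ports and $u$ is adjacent to $w$, then $v$ is adjacent to $u$ or $w$.
\end{quote}
Indeed, otherwise $v$ meets both $u$ and $w$ at sums. Both sums are ancestors of $v$, so the higher one contains all three ports. The adjacent ports $u,w$ lie in the same child of it, and $v$ lies in another child, a contradiction.

Note also that the graph induced by the ports is built from single edges by disjoint unions and complete joins. It is therefore a cograph, and has no induced path on four vertices.

Cuts with a single vertex on one side have $\mim\leq1$. Let $A$ be a prefix, and let $a_1,\dots,a_k\in A$ and $b_1,\dots,b_k\in\overline{A}$ be such that $a_i$ is adjacent to $b_j$ exactly when $i=j$. Each point precedes all its neighbours, so every $b_i$ is a port. Only the last point of $A$ can have a neighbour in $\overline{A}$, so at most one $a_i$ is a point.

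We show that the $b_i$ are pairwise adjacent. Let $b_i<b_j$, so that $a_j<b_i<b_j$. If $a_j$ were a point, it would label $b_j$ and hence also $b_i$, but it is not adjacent to $b_i$. So $a_j$ is a port, and $(\ast\ast)$ shows that $b_i$ is adjacent to $b_j$. Thus $\simv(A)\leq1$.

Suppose that $k\geq3$. We may assume that $a_1<a_2$ are ports. Applying $(\ast\ast)$ to $a_1<a_2<b_1$ shows that $a_1$ is adjacent to $a_2$. Then $b_3,b_1,a_1,a_2$ is an induced path on four ports, a contradiction. Thus $\mim(A)\leq2$.
\end{proof}

\section{Lower Bounds on the Width}

Every point $p$ is a vertex of both graphs. A cut of $G$ or $H$ therefore defines a colouring of $P$, in which a point is coloured by its side. We call the value of $\Phi$ under this colouring the \emph{score} of the cut. The score can be computed in polynomial time. A cut is \emph{balanced} if each side contains at least $L/3$ anchors.

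\begin{lem}\label{lem:score}
If $\varphi$ is unsatisfiable, then every balanced cut has score at least $K$.
\end{lem}

\begin{proof}
Let $h$ be the colouring of $P$, and suppose that each of the $NL$ link layers has value less than $K$. Call a pair $e$ \emph{faulty} if $h([e,w])\neq h([e,\lambda(w)])$ for some port $w$ of $F$. Each faulty pair gives a cut atom in a link layer, so there are fewer than $NLK=L^2/5$ faulty pairs.

On the other hand, at least $\frac{L}{3}\cdot\frac{2L}{3}>L^2/5$ pairs $\{i,j\}$ have $h(z_i)\neq h(z_j)$. Let $e$ be such a pair that is not faulty, and define a colouring of $X$ by $f(x)=h([e,x])$. Then $f(s)\neq f(t)$. Each port of the copy layer of $e$ has the same colour under $h$ as the corresponding port of $F$ has under $f$. By Lemma \ref{lem:amplify} this layer has value at least $K$.
\end{proof}

The next lemma holds whether or not $\varphi$ is satisfiable.

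\begin{lem}\label{lem:matching}
A cut of $G$ with score at least $K$ has $\mim\geq K/8$. A cut of $H$ with score at least $K$ has $\simv\geq K$.
\end{lem}

\begin{proof}
Some layer has value at least $K$. By Lemma \ref{lem:witness} it contains $K$ cut atoms, any two of which meet at a sum. Let the $i$-th of them have left port $u_i$ with label $p_i$, and right port $v_i$ with label $q_i$. These $2K$ labels are distinct, and $p_i$ and $q_i$ lie on opposite sides of the cut.

In $H$, the paths $p_i,u_i,v_i,q_i$ are disjoint, and no edge joins two of them. Each contains an edge crossing the cut. One such edge from each path gives $\simv\geq K$.

In $G$, choose a crossing edge on each path
\[
p_i,\ u_i,\ v_i,\ q_i^*,\ q_i.
\]
Classify the chosen edges by their position on the path and by the side containing their first end. One of the eight classes has at least $K/8$ edges. For $i\neq j$, none of
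\[
p_iu_j,\qquad u_iv_j,\qquad v_iq_j^*,\qquad q_i^*q_j
\]
is an edge. Indeed, each pair consists of a vertex of $Q$ and a vertex of $J$ with different labels, and $u_i$ does not cover $v_j$. So within our class the first end of one edge is never adjacent to the second end of another, and $\mim\geq K/8$.
\end{proof}

Every decomposition has a balanced cut by Lemma \ref{lem:balanced}. The two lemmas above now give the lower bound.

\begin{thm}\label{thm:lower}
If $\varphi$ is unsatisfiable, then $G$ has mim-width at least $g^d/8$, and $H$ has sim-width at least $g^d$.
\end{thm}

\section{Finding decompositions}

We now choose $g$ and $d$. The hypothesis in case (c) below is a consequence of the ETH \cite{IP01}.

\begin{thm}\label{thm:main}
Let $C>0$ and $0<\varepsilon<1$ be constants, and assume one of the following.
\begin{enumerate}
\item[(a)] $W(n)=(\log n)^C$, and $\mathrm{P}\neq\mathrm{NP}$.
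\item[(b)] $W(n)=2^{(\log n)^{1-\varepsilon}}$, and 3-SAT has no quasi-polynomial algorithm.
\item[(c)] $W(n)=n^{C/\log\log n}$, and for some $\delta>0$, 3-SAT on formulas of size $m$ cannot be solved in time $2^{O(m^{\delta})}$.
\end{enumerate}
Then no polynomial algorithm performs either of the following tasks for all large $n$.
\begin{enumerate}
\item Given a split leaf power on $n$ vertices, find a decomposition of mim-width at most $W(n)$.
\item Given a graph on $n$ vertices with linear mim-width at most $2$ and linear sim-width at most $1$, find a decomposition of sim-width at most $W(n)$.
\end{enumerate}
Moreover, no polynomial algorithm distinguishes the inputs of the first task from split graphs of mim-width more than $W(n)$, or the inputs of the second task from graphs of sim-width more than $W(n)$.
\end{thm}

\begin{proof}
The graphs $G$ and $H$ have between $K$ and $m^{ad}$ vertices, and $W$ is increasing for large $n$. We first choose $g$ and $d$ so that, for large $m$,
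\begin{equation}\label{eq:gap}
K/8>W(m^{ad}).
\end{equation}

In case (a), take $g=\lfloor(\log m)^{\gamma}\rfloor$ and a constant $d>C/\gamma$. Then $K=\Theta((\log m)^{\gamma d})$, while $W(m^{ad})=O((\log m)^C)$.

In case (b), take $g=2$ and $d=\lceil(\log m)^{1/\varepsilon}\rceil$. Then $\log K=d$, while
\[
\log W(m^{ad})\leq(ad^{1+\varepsilon})^{1-\varepsilon}=O(d^{1-\varepsilon^2}).
\]

In case (c), take $g=\lfloor(\log m)^{\gamma}\rfloor$ and $d=\lceil m^{\delta/2}\rceil$. Then $\log K=d\log g$ with $g\to\infty$, while
\[
\log W(m^{ad})\leq\frac{Cad\log m}{\log d}\leq\frac{2Ca}{\delta}\,d.
\]

So \eqref{eq:gap} holds in all three cases. The running time $m^{O(d)}$ is respectively polynomial, quasi-polynomial and $2^{O(m^{\delta})}$. It therefore suffices to decide $\varphi$ in time $m^{O(d)}$. An algorithm for either distinguishing problem does this, by Theorems \ref{thm:leaf}, \ref{thm:linear} and \ref{thm:lower}.

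Suppose now that a polynomial algorithm performs the first task. We may be unable to compute the width of its output, so we use the score instead. Run the algorithm on $G$, stopping it at its time bound. Accept if it returns a decomposition that has a balanced cut of score less than $K$.

If $\varphi$ is unsatisfiable, we reject by Lemma \ref{lem:score}. If $\varphi$ is satisfiable, then by Theorem \ref{thm:leaf} and \eqref{eq:gap} the algorithm returns a decomposition of mim-width less than $K/8$. It has a balanced cut by Lemma \ref{lem:balanced}, and this cut has score less than $K$ by Lemma \ref{lem:matching}. So we accept. The second task is handled in the same way, using $H$ and Theorem \ref{thm:linear}.
\end{proof}

By Lemma \ref{lem:compare}, a decomposition of boolean-width at most $W(n)$ has mim-width at most $W(n)$. This rules out the algorithm suggested in \cite{BV10}.

\begin{cor}\label{cor:boolean}
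Unless $\mathrm{P}=\mathrm{NP}$, no polynomial algorithm finds a decomposition of boolean-width $(\log n)^{O(1)}$ for every graph of boolean-width at most $\log n$, even on split leaf powers.
\end{cor}

Taking $k=\lceil\log n\rceil$ gives a parametrized form.

\begin{cor}
Consider algorithms that receive an integer $k$ and a graph of boolean-width at most $k$, and run in time $2^{O(k)}n^{O(1)}$. Unless $\mathrm{P}=\mathrm{NP}$, none of them always finds a decomposition of boolean-width $k^{O(1)}$. Under the ETH, none of them always finds one of boolean-width $2^{O(k/\log k)}$.
\end{cor}

The last corollary needs only $g=2$, so its proof does not depend on any PCP theorem.

\begin{cor}\label{cor:constant}
For every fixed $k\geq1$ it is NP-complete to decide whether a split graph has mim-width at most $k$. On general graphs the same holds for sim-width and linear sim-width when $k\geq1$, and for linear mim-width when $k\geq2$. Unless $\mathrm{P}=\mathrm{NP}$, none of these four parameters has an algorithm that runs in time $n^{f(\mathrm{OPT})}$ and returns a decomposition of width at most $f(\mathrm{OPT})$, for any function $f$.
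\end{cor}

\begin{proof}
For fixed $k$, one can check in polynomial time whether a decomposition has mim-width or sim-width at most $k$. So the problems are in NP. Take $g=2$ and a constant $d$ with $2^d>8k$. Theorems \ref{thm:leaf}, \ref{thm:linear} and \ref{thm:lower} then give NP-hardness.

For the last claim, let $k=\max(2,f(1),f(2))$ and choose $d$ in the same way. Run the algorithm for $n^k$ steps on $G$ in the case of mim-width, and on $H$ in the other cases. It returns a decomposition of width at most $k$ exactly when $\varphi$ is satisfiable.
\end{proof}

Only edgeless graphs have mim-width or sim-width $0$. Hence for mim-width, sim-width and linear sim-width, the range of $k$ in Corollary \ref{cor:constant} is complete.

\section{Conclusion}

We have shown that, unless P${}={}$NP, the decompositions of logarithmic boolean-width found in \cite{BV10} cannot be produced by one polynomial algorithm for all graphs of bounded mim-width. Already at mim-width $1$, and under the ETH, a polynomial algorithm must sometimes return a decomposition whose width is almost polynomial in $n$. The two-step method therefore needs either a model or more structure than the width alone provides.

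\begin{qu}
Is there an $\varepsilon>0$ such that finding a decomposition of mim-width $n^{\varepsilon}$ is NP-hard on graphs of bounded mim-width?
\end{qu}

\begin{qu}
Can a decomposition of bounded mim-width be found in polynomial time for graphs of linear mim-width $1$? Can it be found for circular $k$-trapezoid graphs when no model is given?
\end{qu}

Our results concern the decomposition, and not the problems that are solved with it.

\begin{qu}
Can all vertex partitioning problems of \cite{TP97} be solved in polynomial time on graphs of bounded mim-width when no decomposition is given?
\end{qu}

\appendix
\section{Appendix}

\subsection*{Selections with a growing gap}

\begin{defi}
A \emph{label cover} instance consists of a bipartite multigraph with sides $U$ and $V$, alphabets $\Sigma_U$ and $\Sigma_V$, and a partial function $\pi_e:\Sigma_U\to\Sigma_V$ for each edge $e$. A labelling $\ell$ gives each vertex a symbol from the alphabet of its side. It \emph{satisfies} an edge $e=uv$ if $\pi_e(\ell(u))$ is defined and equals $\ell(v)$.
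\end{defi}

Moshkovitz and Raz reduce 3-SAT to label cover with any error $\eta=\eta(m)$, using symbols of $\mathrm{poly}(1/\eta)$ bits. We need the following special case.

\begin{thm}[\cite{MR10}]\label{thm:MR}
There is a constant $0<\beta\leq1$ and a polynomial reduction from 3-CNF formulas $\varphi$ of large size $m$ to label cover instances with alphabets of size at most $2^{\sqrt{\log m}}$, such that
\begin{enumerate}
\item if $\varphi$ is satisfiable, then some labelling satisfies all edges;
\item if $\varphi$ is unsatisfiable, then every labelling satisfies at most a fraction $\eta=(\log m)^{-\beta}$ of the edges.
\end{enumerate}
\end{thm}

We look for many pairwise different answers at one vertex of $V$. This is a standard way to use label cover; see for instance \cite{Fei98}.

\begin{proof}[Proof of Lemma \ref{lem:selection} for $g=\lfloor(\log m)^{\gamma}\rfloor$]
Let $\gamma=\beta/2$, so that $g^2\eta\leq1$ and $g\leq\sqrt{\log m}$. Take the instance from Theorem \ref{thm:MR} and delete isolated vertices.

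For each $u\in U$, form the group of all items $(u,\alpha)$ such that $\alpha\in\Sigma_U$ and $\pi_e(\alpha)$ is defined for every edge $e$ at $u$. If some group is empty, then $\varphi$ is unsatisfiable. In that case we output $g$ groups of one item each, and one test listing these items. Assume from now on that no group is empty.

Let $v\in V$ have edges $e_0,\dots,e_{D-1}$. Choose a prime $p$ between $\max(D,g)$ and $2\max(D,g)$. For $r\in\mathbb{Z}_p=\{0,\dots,p-1\}$, let $e(r)=e_{r\bmod D}$, and let $u(r)$ be the end of this edge in $U$. Each edge at $v$ equals $e(r)$ for at most $\lceil p/D\rceil\leq2p/D$ values of $r$.

We make a test for all $y,z\in\mathbb{Z}_p$ and all sequences $\sigma_1,\dots,\sigma_g$ of distinct symbols of $\Sigma_V$. Put $r_i=y+iz\in\mathbb{Z}_p$. The test has $g$ parts, and its $i$-th part lists the items $(u(r_i),\alpha)$ with $\pi_{e(r_i)}(\alpha)=\sigma_i$. We do this for every $v$, discard empty tests, and add a test of length one for each item. Since $|\Sigma_V|^g\leq m$, the construction takes polynomial time.

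Suppose that $\ell$ satisfies all edges, and select the items $(u,\ell(u))$. In a test made for $v$, the $i$-th part can contain a selected item only if $\sigma_i=\ell(v)$. This holds for at most one $i$, and each part lists distinct items of a single group. So the load is at most $1$.

Suppose that $\varphi$ is unsatisfiable, and consider any selection $\{(u,\ell(u)):u\in U\}$. Call $\pi_e(\ell(u))$ the \emph{answer} of the edge $e=uv$. Some $v\in V$, say of degree $D$, receives each answer on at most $\eta D$ edges. Otherwise, giving every $v$ its most frequent answer would satisfy more than a fraction $\eta$ of all edges.

For this $v$, each answer is given by $e(r)$ for at most $2\eta p$ values of $r$. Choose $y,z\in\mathbb{Z}_p$ uniformly at random. For $1\leq i<j\leq g\leq p$ the pair $(r_i,r_j)$ is uniform on $\mathbb{Z}_p^2$. Hence $e(r_i)$ and $e(r_j)$ have the same answer with probability at most $2\eta$. Since $\binom{g}{2}\cdot2\eta<1$, there are $y,z$ for which the $g$ answers are distinct. Take them as $\sigma_1,\dots,\sigma_g$. Each part of the corresponding test contains a selected item, so the load is at least $g$.
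\end{proof}

\end{document}
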